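\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{note*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diag}{diag}

\title{Perfect state transfer over long distances in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that perfect state transfer between vertices at distance $d$ occurs in a regular graph whose order is polynomial in $d$. This settles the Laplacian case of a question of Coutinho; the examples known before have exponential order. We also show that Laplacian transfer at distance $d$ requires $d^{3-o(1)}$ vertices and $d^{5-o(1)}$ edges, and that the second exponent is the right one for peak state transfer.
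\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A long, thin graph usually has many eigenvalues that lie very close together. If its eigenvalues are required to be integers, it has to become thicker. By how much? This question is at the heart of a problem about the cost of quantum communication.

Let $X$ be a graph with adjacency matrix $A$ and Laplacian matrix $L$. The two standard \textsl{continuous-time quantum walks} on $X$ have transition matrices $e^{itA}$ and $e^{itL}$. Either walk has \textsl{perfect state transfer} between distinct vertices $u$ and $v$ if, at some time, the $uv$-entry of its transition matrix has absolute value one. If $X$ is regular, the two notions coincide.

State transfer was introduced by Bose \cite{bose}. Christandl et al.\ \cite{christandl} showed that it occurs between antipodal vertices of the $d$-cube, so it can take place at any distance $d$, at the price of $2^d$ vertices. Godsil \cite[Section 8]{godsil} asked how small a graph with perfect state transfer at distance $d$ can be, and in 2010 Severini \cite{severini} posed the problem for regular graphs. Coutinho \cite{coutinho} proved that $\Omega(d^3)$ edges are needed for the adjacency walk and $\Omega(d^2)$ for the Laplacian walk. He asked whether these bounds can be made exponential, or whether there are examples of polynomial size. See also the survey of Coutinho and Guo \cite[Section 2]{survey}.

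For the adjacency walk, Kay \cite{kay} lowered the base of the exponential by compressing the known examples. Such a compression can be described by a weighted partition, whose weighted characteristic vectors span an invariant subspace \cite[Section 2.2]{survey}. For the Laplacian, and hence for regular graphs, the weights are of no use. An invariant subspace containing the characteristic vector of a vertex also contains the all-ones vector, so the weights are constant on each cell.

Very recently, Osborne and Houck \cite[Theorem 4.9]{osborne} showed that Laplacian perfect state transfer across the diameter does require exponential size, under the hypothesis of a suitable almost equitable partition. They also considered the weaker notion of \textsl{peak state transfer} of Coutinho, Guo and Schmeits \cite{peak}. For this they found Laplacian examples with $O(d^5)$ edges, against a lower bound of $\Omega(d^2)$.

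On a related topic is the work of \'Arnad\'ottir and Godsil \cite{AG} on strongly cospectral vertices in Cayley graphs, which uses an integer spectrum in two ways. To obtain bounds, they play integrality against the trace of $A^2$ \cite[Sections 7 and 8]{AG}. To obtain examples, they use a congruence to separate the eigenvalues whose eigenvectors agree on two vertices from those whose eigenvectors take opposite values there \cite[Section 10]{AG}. Both have loose analogues here, in graphs that have no group to supply the eigenvalues. For the bound, we apply a trace estimate to one distance layer at a time. For the examples, we impose a congruence first and build the graph afterwards.

We obtain two main results. There is an absolute constant $c_0$ such that, for every $d\geq2$, some connected regular graph on at most $d^{c_0}$ vertices has perfect state transfer at distance $d$ (Theorem \ref{thm:main}). The graph is simple and unweighted, and the transfer time is $\pi/2$. This answers Coutinho's question for the Laplacian, with graphs that serve for the adjacency walk at the same time. It also shows that the least order in Severini's problem, taken over all valencies, is polynomial. In the other direction, a connected graph with $n$ vertices and $m$ edges that has Laplacian perfect or peak state transfer at distance $d$ satisfies
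\[n\geq\frac{d^3}{9\log^2(2n)}\qquad\text{and}\qquad m\geq\frac{d^5}{81\log^4(2n)}\]
(Theorem \ref{thm:lower}). Hence the examples of Osborne and Houck are optimal up to logarithmic factors (Corollary \ref{cor:peak}). We do not determine the best value of $c_0$.

\section{Preliminaries}

All graphs are simple, undirected and connected. We write $\one$ for the all-ones vector and $e_u$ for a standard basis vector. The norm of a vector is the Euclidean norm, and that of a matrix is the operator norm.

Let $X$ have $n$ vertices and let $L=\sum_\lambda\lambda E_\lambda$ be the spectral decomposition of its Laplacian. Every entry of $E_0$ is $1/n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:peak}
|(e^{itL})_{u,v}|\leq\sum_\lambda|(E_\lambda)_{u,v}|\leq1.
\end{equation}
There is \textsl{Laplacian peak state transfer} between $u$ and $v$ if the first inequality is an equality for some $t>0$. Laplacian perfect state transfer is a special case. The following argument is standard.

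\begin{lem}\label{lem:integer}
If there is Laplacian peak state transfer between $u$ and $v$, then every eigenvalue $\lambda$ with $(E_\lambda)_{u,v}\neq0$ is an integer.
\end{lem}
\begin{proof}
The non-zero terms $e^{it\lambda}(E_\lambda)_{u,v}$ have the same argument, and the term with $\lambda=0$ is positive. So the eigenvalues in question are non-negative integer multiples of $\pi/t$. An automorphism $\sigma$ of the splitting field of $L$ maps $E_\lambda$ to $E_{\sigma(\lambda)}$, and therefore permutes these eigenvalues. If $\lambda\neq0$ is one of them, then $\sigma(\lambda)=q\lambda$ for a positive rational $q$, and $q=1$ because $\sigma$ has finite order. Thus $\lambda$ is a rational algebraic integer.
\end{proof}

Next is the form in which we use the separation of eigenvalues by a congruence. Lifting state transfer from an invariant subspace is familiar from \cite{bachman,survey}.

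\begin{lem}\label{lem:lift}
Let $H$ be a real symmetric matrix, and let $\iota$ be a linear map with $L\iota=\iota H$, $\iota y=e_u$ and $\iota z=e_v$. Suppose that $y+z$ is a sum of eigenvectors of $H$ with eigenvalues in $4\Z$, and that $y-z$ is a sum of eigenvectors with eigenvalues in $2+4\Z$. Then there is Laplacian perfect state transfer between $u$ and $v$ at time $\pi/2$.
\end{lem}
\begin{proof}
The matrix $e^{i\pi H/2}$ fixes $y+z$ and negates $y-z$, so it maps $y$ to $z$. Now apply $\iota$.
\end{proof}

We need a few facts from analysis. The Chebyshev polynomial $U_i$ of the second kind is bounded by $i+1$ on $[-1,1]$. By Markov's inequality, if a polynomial of degree $i$ is bounded by $1$ on an interval of length $l$, then its derivative is bounded there by $2i^2/l$.

Let $H$ and $H'$ be real symmetric matrices. Their ordered eigenvalues differ by at most $\|H-H'\|$. If the eigenvalues of $H$ are at least $\delta$ apart and $\|H-H'\|\leq\delta/4$, then corresponding unit eigenvectors differ by $O(\|H-H'\|/\delta)$, up to sign. If $|q'|\leq c$ on an interval containing both spectra, then the Frobenius norm of $q(H)-q(H')$ is at most $c$ times that of $H-H'$. For these facts, see \cite{bhatia}.

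\begin{lem}\label{lem:rotate}
Let $Y_1$ and $Y_2$ be matrices with orthonormal columns, and suppose $\|Y_1-Y_2\|=\eps<1/2$. Then there is an orthogonal matrix $Q$ with $QY_1=Y_2$ and $\|Q-I\|\leq4\eps$.
\end{lem}
\begin{proof}
Let $Z:=Y_2Y_1^T+(I-Y_2Y_2^T)(I-Y_1Y_1^T)$. Then $ZY_1=Y_2$ and $Z^TZY_1=Y_1$, and
\[Z-I=(Y_2-Y_1)Y_1^T-Y_2(Y_2-Y_1)^T(I-Y_1Y_1^T)\]
has norm at most $2\eps$. Take $Q:=Z(Z^TZ)^{-1/2}$.
\end{proof}

\section{A lower bound for the Laplacian}

Integer eigenvalues force heat to travel from $u$ to $v$ in logarithmic time, and this is only possible if the layers between them are joined by many edges. We make this precise with the exponential weights of Davies \cite{davies}.

\begin{thm}\label{thm:lower}
Let $X$ have $n$ vertices, $m$ edges and maximum valency $\Delta$. If $X$ has Laplacian peak state transfer between vertices at distance $d\geq1$, then
\[\Delta\geq\frac{d^2}{9\log^2(2n)},\qquad n\geq\frac{d^3}{9\log^2(2n)},\qquad m\geq\frac{d^5}{81\log^4(2n)}.\]
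\end{thm}
\begin{proof}
Call the two vertices $u$ and $v$, and let $V_k$ be the set of vertices at distance $k$ from $u$. For $0\leq k<d$, let $A_k$ be the $V_k\times V_{k+1}$ block of $A$ and let $\sigma_k:=\|A_k\|$, so that $1\leq\sigma_k\leq\Delta$. The trace of $A_k^TA_k$ is at least $\sigma_k^2$, and it counts the edges between $V_k$ and $V_{k+1}$. In particular $\sigma_k\leq(|V_k|+|V_{k+1}|)/2$. Hence
\begin{equation}\label{eq:trace}
\sum_k\sigma_k\leq n\qquad\text{and}\qquad\sum_k\sigma_k^2\leq m.
\end{equation}

For $x\in V_k$ define $\psi_x:=\sum_{i<\min(k,d)}\sigma_i^{-1/2}$. Let $f:=e^{-tL}e_u$ and $h_x:=e^{\psi_x}f_x$, and write $h^{(k)}$ for the restriction of $h$ to $V_k$. Summing over the edges $xy$, and using $\cosh a-1\leq a^2$ for $|a|\leq1$, we get
\begin{align*}
\frac{d}{dt}\|h\|^2&=-2\sum_{xy}(h_x-h_y)^2+4\sum_{xy}h_xh_y\big(\cosh(\psi_x-\psi_y)-1\big)\\
&\leq4\sum_{k<d}\|h^{(k)}\|\,\|h^{(k+1)}\|\leq4\|h\|^2.
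\end{align*}
Since $\|h\|=1$ at time zero, it follows that $e^{\psi_v}f_v\leq e^{2t}$. On the other hand, Lemma \ref{lem:integer} and \eqref{eq:peak} give $f_v\geq1/n-e^{-t}$. Taking $t=\log(2n)$, we find that
\[\sum_{k<d}\sigma_k^{-1/2}=\psi_v\leq3\log(2n).\]
By \eqref{eq:trace} and convexity, the left side is at least each of $d\Delta^{-1/2}$, $d(n/d)^{-1/2}$ and $d(m/d)^{-1/4}$.
\end{proof}

Osborne and Houck \cite{osborne} construct graphs with $O(d^5)$ edges that have Laplacian peak state transfer at distance $d$. Since $n\leq m+1$, we obtain the following.

\begin{cor}\label{cor:peak}
The least number of edges in a graph with Laplacian peak state transfer at distance at least $d$ is $d^{5+o(1)}$.\qed
\end{cor}

\section{Thick paths}\label{sec:thick}

The rest of the paper is devoted to the construction. Fix a large integer $C$, and then let $D$ be any integer that is large in terms of $C$. Let $N$ be the least power of $9$ with $N\geq D^2$, and define
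\[\beta:=N^{3C-1},\qquad\kappa:=2\beta,\qquad n:=N\kappa+2=2(N^{3C}+1),\qquad s:=\frac{N+1}2.\]
Note that $\beta$ is a power of $3$, that $N\equiv1\pmod4$ and that $\kappa\equiv2\pmod 4$. We will construct a $\kappa$-regular graph on $n$ vertices with perfect state transfer at distance $2D+1$.

We write $O^*(a)$ for a number, vector or matrix of norm at most $N^Ka$, where $K$ is an absolute constant that does \textsl{not depend on $C$}. For positive numbers, $a\asymp b$ means that $a=O^*(b)$ and $b=O^*(a)$. Only finitely many constants $K$ occur, and we choose $C$ so large that $\beta^{1/12}$ exceeds all the powers of $N$ that arise from them.

Take disjoint sets $V_1,\dots,V_N$ of size $\kappa$, and join consecutive sets by $\beta$-regular bipartite graphs. Place a $(\beta-1)$-regular graph on each of $V_1$ and $V_N$. Finally, join a new vertex $u$ to all of $V_1$ and a new vertex $v$ to all of $V_N$. We call this $\kappa$-regular graph a \textsl{thick path}. Let $e_0,\dots,e_{N+1}$ be the standard basis of $\R^{N+2}$. On the normalized characteristic vectors of $\{u\},V_1,\dots,V_N,\{v\}$, the Laplacian acts as the tridiagonal matrix
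\[L_0:=\beta L_P+(\sqrt\kappa e_0-e_1)(\sqrt\kappa e_0-e_1)^T+(\sqrt\kappa e_{N+1}-e_N)(\sqrt\kappa e_{N+1}-e_N)^T,\]
where $L_P$ is the Laplacian of the path on $1,\dots,N$. The all-ones vector corresponds to
\[\omega:=e_0+\sqrt\kappa(e_1+\dots+e_N)+e_{N+1},\]
and we have $L_0\omega=0$ and $\|\omega\|^2=n$. The ends of $L_0$ are coupled weakly to the rest, which is a known way of getting approximate state transfer \cite{wojcik}. We will make the transfer exact by replacing the middle of the graph.

Let $\bar k:=N+1-k$, and call $S:=\{D,\dots,\bar D\}$ the \textsl{core}. Its centre is $s$, and we write $\jj$ for its characteristic vector. The $(+1)$- and $(-1)$-eigenspaces of the reflection $e_k\mapsto e_{\bar k}$ are the \textsl{even} and \textsl{odd sectors}; they have dimensions $s+1$ and $s$. In the symbol $\pm$, the upper sign refers to the even sector.

Define vectors indexed by $1,\dots,N$ by
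\[h_+:=(1,0,-1,0,\dots,0,1)^T,\qquad h_-:=(0,1,0,-1,\dots,-1,0)^T.\]
Then
\begin{equation}\label{eq:h}
(2I-L_P)h_\pm=e_1\pm e_N\qquad\text{and}\qquad(e_1\pm e_N)^Th_\pm=1\pm1.
\end{equation}
To leave room for rounding errors later, we will put a small positive weight between any two elements of the core, using the following matrix.

\begin{lem}\label{lem:T}
There is a symmetric matrix $T=O^*(1)$, supported on $S\times S$ and commuting with the reflection, such that $T\jj=0$ and $h_\pm^TTh_\pm=0$, and such that $T_{k,l}\geq N^{-2}$ whenever $k,l\in S$ and $|k-l|\neq1$.
\end{lem}
\begin{proof}
For $k\in S$, let $1/z_k$ be the number of elements of $S$ congruent to $k$ modulo $4$. The vector $z$ sums to $1$ on each residue class. So it is orthogonal to $h_\pm$, and its alternating sum is zero. By the latter property, there is a unique weighted adjacency matrix $T'$ of the path on $S$ with $T'\jj=4z$: the edge $\{k,k+1\}$ has weight $4\sum_{i=D}^k(-1)^{k-i}z_i$. Since every second entry of $h_\pm$ is zero, $h_\pm^TT'h_\pm=0$. Take $T:=zz^T-T'$.
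\end{proof}

Let $L_1:=L_0-\beta^{3/4}T$. We compare its spectrum with that of $L_P$, which has eigenvalues $\alpha_j:=2-2\cos(\pi j/N)$ and eigenvectors $k\mapsto\cos((k-\frac12)\pi j/N)$ for $0\leq j<N$. The $j$th eigenvector is even or odd according to the parity of $j$. We give each sector one further index, $*$, and put $\alpha_*:=2$. From now on, indices of eigenvalues range over one sector at a time. We have
\begin{equation}\label{eq:gaps}
|\alpha_j-\alpha_i|\asymp1\quad(i\neq j)\qquad\text{and}\qquad\prod_{i\neq j}|\alpha_j-\alpha_i|\asymp1.
\end{equation}
To see the second estimate, put $x=2-2\cos t$. Up to sign, $\prod_{i\neq*}(x-\alpha_i)$ equals $4\sin(t/2)\sin(Nt/2)$ in the even sector and $\cos(Nt/2)/\cos(t/2)$ in the odd sector. In absolute value, its value at $x=2$ and its derivative at each zero lie between $1$ and $N^3$.

\begin{lem}\label{lem:L1}
In each sector, $L_1$ has an orthonormal basis of eigenvectors $\phi_j$, whose eigenvalues $\theta_j$ and weights $\nu_j:=2\phi_j(0)^2$ satisfy the following.
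\begin{enumerate}[(a)]
\item $\theta_j=\beta\alpha_j+O^*(\beta^{3/4})$ for all $j$.
\item $\nu_*\asymp1$, and $\nu_j\asymp\beta^{-1}$ for $j\neq*$. In the even sector, $\phi_0=\omega/\sqrt n$, $\theta_0=0$ and $\nu_0=2/n$.
\item $\theta_*=\kappa+1\pm1+O^*(\beta^{-1/2})$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $L_1=\diag(\kappa,\beta L_P,\kappa)+O^*(\beta^{3/4})$. This gives (a). By \eqref{eq:gaps}, it also shows that corresponding eigenvectors of the two matrices differ by $O^*(\beta^{-1/4})$. Hence $\nu_*\asymp1$, and $|\phi_j(1)|\asymp1$ for $j\neq*$. The first row of the eigenvalue equation is
\begin{equation}\label{eq:row}
(\kappa-\theta_j)\phi_j(0)=\sqrt\kappa\,\phi_j(1).
\end{equation}
Together with $L_1\omega=0$, this gives (b).

For (c), let $y:=e_1\pm e_N$ and let $\phi$ be the restriction of $\phi_*$ to $\{1,\dots,N\}$. Rows $1,\dots,N$ of the eigenvalue equation say that $\beta(2I-L_P+Z)\phi=-\sqrt\kappa\,\phi_*(0)y$, where
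\[Z:=\beta^{-1/4}T+\beta^{-1}\big((\theta_*-\kappa)I-e_1e_1^T-e_Ne_N^T\big)=O^*(\beta^{-1/4}).\]
By \eqref{eq:gaps}, the inverses of $2I-L_P$ and $2I-L_P+Z$ exist and are $O^*(1)$. Since $\phi_*(1)=y^T\phi/2$, equation \eqref{eq:row} becomes
\[\theta_*-\kappa=y^T(2I-L_P+Z)^{-1}y=y^Th_\pm-h_\pm^TZh_\pm+O^*(\beta^{-1/2}).\]
In particular $\theta_*-\kappa=O^*(1)$, so $Z=\beta^{-1/4}T+O^*(\beta^{-1})$. Now (c) follows from \eqref{eq:h} and Lemma \ref{lem:T}.
\end{proof}

We choose the signs of the eigenvectors so that $\phi_j(0)>0$.

\section{Rounding the spectrum}\label{sec:round}

For paths with real weights, perfect state transfer can be produced by rounding the eigenvalues and solving an inverse eigenvalue problem, as Karbach and Stolze do in \cite{karbach}. We round the eigenvalues too. However, we must leave the matrix unchanged outside the core, and we must meet the divisibility conditions that a simple graph imposes.

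In each sector, choose integers $\lambda_j$ as follows. Put $\lambda_0:=0$ and $\lambda_*:=\kappa+1\pm1$. Let $\lambda_2$ be a multiple of $4(N^C+1)$ nearest to $\theta_2$, and let $\lambda_4$ be a multiple of $4(N^{2C}-N^C+1)$ nearest to $\theta_4$. Choose each remaining $\lambda_j$ within $12$ of $\theta_j$, with $\lambda_j\equiv2j\pmod4$, in such a way that in each sector these are alternately $0$ and $1$ modulo $3$. Then
\begin{equation}\label{eq:mod4}
\lambda_j\in4\Z\ \text{ in the even sector},\qquad\lambda_j\in2+4\Z\ \text{ in the odd sector}.
\end{equation}
All the $\theta_j$ and $\lambda_j$ lie in $[0,4\beta]$, and
\begin{equation}\label{eq:shift}
\lambda_j-\theta_j=O^*(\beta^{2/3}),\qquad\lambda_*-\theta_*=O^*(\beta^{-1/2}).
\end{equation}

Let $F_\pm$ be the monic polynomial whose roots are the non-zero $\lambda_j$ in the sector. Both polynomials have degree $s$. Let $B:=\diag(\omega)^{-1}L_0\diag(\omega)$. This is an integer matrix whose first two rows begin $(\kappa,-\kappa,0)$ and $(-1,\beta+1,-\beta)$. Modulo $3$, only rows $1$ and $N$ are non-zero, and $B^2\equiv B$. So $(B-\lambda I)(B-\lambda'I)$ is divisible by $3$ when $\lambda\equiv0$ and $\lambda'\equiv1\pmod3$. Each sector has at least $N/5$ disjoint pairs of roots of this kind, and $3^{N/5}\geq\beta^{2D}$ because $D$ is large. Also $\lambda_2\lambda_4$ is a multiple of $8n$. Therefore
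\begin{equation}\label{eq:F}
F_\pm(B)\equiv0\pmod{\beta^{2D}}\qquad\text{and}\qquad2n\beta^{2D}\mid F_+(0).
\end{equation}

We will also use the polynomials
\[q_i(x):=\beta^iU_i\Big(1-\frac x{2\beta}\Big).\]
They have integer coefficients and leading coefficient $(-1)^i$, and $|q_i|\leq(i+1)\beta^i$ on $[0,4\beta]$.

For $0\leq k\leq D$, let $\xi_k:=(e_k\pm e_{\bar k})/\sqrt2$. Define
\[c_i^\pm:=\xi_0^TL_0^i\xi_0=(B^i)_{0,0}\pm(B^i)_{0,\bar0}.\]
Both entries of $B^i$ here are even for $i\geq1$, since row $0$ of $B$ is even, and the second is zero for $i<s$.

\begin{lem}\label{lem:weights}
In each sector there are numbers $\mu_j=\nu_j(1+O^*(\beta^{-1/3}))$, with $\mu_0=2/n$ in the even sector, whose moments $m_i^\pm:=\sum_j\mu_j\lambda_j^i$ have the following properties.
\begin{enumerate}[(a)]
\item $m_i^\pm=c_i^\pm$ for $0\leq i\leq2D$.
\item For all $i\geq0$, the numbers $\frac12(m_i^++m_i^-)$ and $\frac12(m_i^+-m_i^-)$ are integers, congruent modulo $2\beta^{2D-1}$ to $(B^i)_{0,0}$ and $(B^i)_{0,\bar0}$ respectively.
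\end{enumerate}
\end{lem}
\begin{proof}
Call a real vector $(\mu_j)$ \textsl{admissible} if it satisfies (a) and, in the even sector, has $\mu_0=2/n$. We find one admissible vector close to $\nu$ and another with the right congruences, and then we combine them.

Let $r$ be the dimension of the sector and let $f(x):=\prod_j(x-\lambda_j)$. Replacing the points $\beta\alpha_j$ by $\theta_j$ or $\lambda_j$ multiplies each difference between points with distinct indices by $1+O^*(\beta^{-1/4})$. So \eqref{eq:gaps} gives $|f'(\lambda_j)|\asymp\beta^{r-1}$. In the same way, the Lagrange polynomials $g_j(x):=f(x)/((x-\lambda_j)f'(\lambda_j))$ satisfy
\[g_j(\theta_i)=\delta_{ij}+O^*\big(|\theta_i-\lambda_i|/\beta\big).\]
For any polynomial $\rho$ of degree less than $r$, we have the expansion
\begin{equation}\label{eq:partial}
\frac{\rho(x)}{f(x)}=\sum_{i\geq0}x^{-i-1}\sum_j\frac{\rho(\lambda_j)}{f'(\lambda_j)}\lambda_j^i.
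\end{equation}

First let $\mu_j':=\sum_i\nu_ig_j(\theta_i)$. By Lemma \ref{lem:L1}(b) and \eqref{eq:shift},
\begin{equation}\label{eq:close}
\mu_j'=\nu_j+O^*(\beta^{-4/3}).
\end{equation}
For $i<r$, the $i$th moment of $\mu'$ is $\xi_0^TL_1^i\xi_0$. This equals $c_i^\pm$ for $i\leq2D$, because $L_1^i\xi_0=L_0^i\xi_0$ for $i\leq D$. In the even sector, add to $\mu'$ the multiple of the vector $(1/f'(\lambda_j))$ that makes $\mu'_0=2/n$. This preserves \eqref{eq:close}, and by \eqref{eq:partial} it preserves the moments of order at most $r-2$. So $\mu'$ is now admissible.

Next let $\mu''$ be the unique vector whose moments $m_i''$ equal $c_i^\pm$ for $i<s$, and which has $\mu''_0=2/n$ in the even sector. It is admissible. Write $F_\pm=\sum_lF_lx^l$. Then
\[\sum_{l=0}^sF_lm''_{i+l}=\sum_j\mu''_j\lambda_j^iF_\pm(\lambda_j).\]
The right side is zero, except for $i=0$ in the even sector, when it is $2F_+(0)/n$. By \eqref{eq:F}, it is always a multiple of $4\beta^{2D}$, and $\sum_lF_lc^\pm_{i+l}$ is a multiple of $\beta^{2D}$. By induction, every $m_i''$ is an integer congruent to $c_i^\pm$ modulo $\beta^{2D}$. Further, $F_0$ is divisible by $4$, while $F_1,\dots,F_{s-1}$ and $m''_1,\dots,m''_{s-1}$ are even. So the same recurrence shows that $4\mid m_i''$ for $i\geq s$. It follows that, for every $i\geq1$, the half-sum and half-difference of the $i$th moments in the two sectors are even. As $\beta$ is odd, $\mu''$ satisfies (b).

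Finally, write $\mu_j'-\mu_j''=\rho(\lambda_j)/f'(\lambda_j)$ with $\deg\rho<r$. Since both vectors are admissible, \eqref{eq:partial} shows that $\deg\rho\leq r-2D-2$, and in the even sector $\rho(0)=0$. Expand $\rho$ in the polynomials $xq_i(x)$ in the even sector, and in the polynomials $q_i(x)$ in the odd sector. Round each coefficient to a nearest multiple of $4\beta^{2D-1}$, and call the result $\tilde\rho$. On $[0,4\beta]$ we have $\tilde\rho-\rho=O^*(\beta^{r-3})$, and so
\[\mu_j:=\mu_j''+\frac{\tilde\rho(\lambda_j)}{f'(\lambda_j)}=\mu_j'+O^*(\beta^{-2})=\nu_j+O^*(\beta^{-4/3}).\]
This vector is admissible, and it has the required size by Lemma \ref{lem:L1}(b). Since $f$ is a monic integer polynomial, \eqref{eq:partial} shows that the moments of $\mu$ and $\mu''$ differ by multiples of $4\beta^{2D-1}$. So (b) holds for $\mu$ as well.
\end{proof}

Let $P$ be the characteristic polynomial of the submatrix of $B$ indexed by $0,\dots,D-1$. It is a monic integer polynomial of degree $D$. Since $L_0$ is tridiagonal,
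\begin{equation}\label{eq:P}
P(L_0)e_0=(-1)^D\sqrt\kappa\,\beta^{D-1}e_D.
\end{equation}
This identity and its mirror image remain true for any matrix that has the same columns as $L_0$ outside the core.

\begin{thm}\label{thm:L2}
There is a real symmetric matrix $L_2=L_1+O^*(\beta^{2/3})$, commuting with the reflection, such that
\begin{enumerate}[(a)]
\item its eigenvalues in each sector are the $\lambda_j$, and $L_2\omega=0$;
\item $L_2e_k=L_0e_k$ for all $k\notin S$;
\item $(L_2^i)_{D,D}$ and $(L_2^i)_{D,\bar D}$ are integers for all $i\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
We define $L_2$ on each sector separately. For $k\leq D$, let $p_k$ be the polynomial of degree $k$ with $p_k(L_0)\xi_0=p_k(L_1)\xi_0=\xi_k$. Explicitly, $p_0=1$ and
\[p_1=\frac{\kappa-x}{\sqrt\kappa},\qquad p_2=\frac{(\beta+1-x)p_1-\sqrt\kappa}\beta,\qquad p_{k+1}=\Big(2-\frac x\beta\Big)p_k-p_{k-1}\quad(k\geq2).\]
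The last equation is the Chebyshev recurrence, so $p_k=O^*(\beta^{1/2})$ on $[0,4\beta]$. By Markov's inequality, $p_k'=O^*(\beta^{-1/2})$ there. Now compare the vectors
\[\xi_k=\sum_j\sqrt{\nu_j}\,p_k(\theta_j)\phi_j\qquad\text{and}\qquad\eta_k:=\sum_j\sqrt{\mu_j}\,p_k(\lambda_j)\phi_j.\]
By Lemma \ref{lem:weights}(a), the vectors $\eta_0,\dots,\eta_D$ are orthonormal. By \eqref{eq:shift}, we have $\sqrt{\mu_j}\,(p_k(\lambda_j)-p_k(\theta_j))=O^*(\beta^{-1/3})$ for all $j$. Since also $\mu_j/\nu_j=1+O^*(\beta^{-1/3})$, we get $\eta_k=\xi_k+O^*(\beta^{-1/3})$.

Lemma \ref{lem:rotate} provides an orthogonal map $Q=I+O^*(\beta^{-1/3})$ of the sector with $Q\eta_k=\xi_k$ for all $k$. In the even sector we can also require $Q\phi_0=\phi_0$. Indeed, $\langle\phi_0,\eta_k\rangle=\langle\phi_0,\xi_k\rangle$, so the components of $\phi_0$ orthogonal to the two families have the same length. This length is at least $1/2$, and we append the normalized components to the families before applying the lemma. Define
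\[L_2:=Q\Big(\sum_j\lambda_j\phi_j\phi_j^T\Big)Q^T.\]
The estimate for $L_2$ and part (a) are clear. The recurrence for the $p_k$ gives $L_2\xi_k=L_0\xi_k$ for $k<D$, which is (b).

We also have $\xi_0^TL_2^i\xi_0=m_i^\pm$. By Lemma \ref{lem:weights}(b), the $(0,0)$- and $(0,\bar0)$-entries of $L_2^i-L_0^i$ are therefore multiples of $2\beta^{2D-1}$. By \eqref{eq:P},
\[(L_2^i-L_0^i)_{D,D}=\frac{\big(L_2^iP(L_2)^2-L_0^iP(L_0)^2\big)_{0,0}}{2\beta^{2D-1}}\in\Z,\]
and likewise for the $(D,\bar D)$-entry. The corresponding entries of $L_0^i$ equal those of $B^i$, so (c) follows.
\end{proof}

\section{An invariant lattice}\label{sec:lattice}

Let $M$ be the principal submatrix of $L_2$ indexed by the core. Its entries need not be rational, but we will show that it preserves a lattice. Recall that a lattice is \textsl{integral} if all inner products of its elements are integers. Define vectors in $\R^S$ by
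\[a_{D+i}:=q_i(M)e_D,\qquad a_{\bar D-i}:=q_i(M)e_{\bar D}\qquad(0\leq i<s-D),\]
and let $a_s:=\jj$. Let $\Lambda$ be the set of integer combinations of the vectors $a_k$, $k\in S$.

\begin{lem}\label{lem:invariant}
All inner products of elements of $\Lambda$ are integers, and $M\Lambda\subseteq\Lambda$.
\end{lem}
\begin{proof}
Let $\Lambda_i$ be the integer span of the vectors $M^le_D$ and $M^le_{\bar D}$ with $l<i$, so that $\Lambda=\Lambda_{s-D}+\Z\jj$. Let $\Theta$ be the integer span of $e_0/\sqrt\kappa,e_1,\dots,e_{D-1}$ and their mirror images. By Theorem \ref{thm:L2}(b), we have $L_2\Theta\subseteq\Theta+\Lambda_1$, and
\begin{equation}\label{eq:block}
L_2y=My-\beta y_De_{D-1}-\beta y_{\bar D}e_{\bar D+1}\qquad\text{for }y\in\R^S.
\end{equation}
We claim that
\begin{equation}\label{eq:krylov}
L_2^ie_D\in M^ie_D+\Lambda_i+\Theta,
\end{equation}
and that $M^ie_D$ has integer entries at $D$ and $\bar D$. This is trivial for $i=0$. If both claims and their mirror images hold up to $i$, then applying $L_2$ gives \eqref{eq:krylov} for $i+1$, and the second claim follows from Theorem \ref{thm:L2}(c). So the vectors $M^ie_D$ and $M^le_{\bar D}$ have integer inner products with one another. From $L_2\omega=0$ we get $M\jj=\beta(e_D+e_{\bar D})$, so their inner products with $\jj$ are integers too.

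For invariance, it remains by symmetry to show that $M^{s-D}e_D\in\Lambda$. By Theorem \ref{thm:L2}(a),
\[F_+(L_2)(e_0+e_{\bar0})=\frac{2F_+(0)}n\,\omega\qquad\text{and}\qquad F_-(L_2)(e_0-e_{\bar0})=0.\]
Hence
\[\frac{F_++F_-}2(L_2)\,e_0+\frac{F_+-F_-}2(L_2)\,e_{\bar0}=\frac{F_+(0)}n\,\omega.\]
Both polynomials on the left have integer coefficients, because $F_\pm\equiv x^s\pmod2$. Divide them by $P$, and call the quotients $G_1$ and $G_2$. Then $G_1$ is monic of degree $s-D$, and $G_2$ has smaller degree. The remainders have degree less than $D$, so they contribute nothing on the core. By \eqref{eq:P}, the restriction of $G_1(L_2)e_D+G_2(L_2)e_{\bar D}$ to $S$ is therefore
\[(-1)^D\frac{F_+(0)}{n\beta^{D-1}}\,\jj.\]
This lies in $\Z\jj$ by \eqref{eq:F}, and now \eqref{eq:krylov} gives $M^{s-D}e_D\in\Lambda$.
\end{proof}

Let $S^\circ:=S\setminus\{D,s,\bar D\}$. The vectors $a_k$ with $k\in S^\circ$ are long and nearly orthogonal, so the dual lattice is very fine in the corresponding directions.

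\begin{lem}\label{lem:dual}
The vectors $a_k$ form a basis of $\R^S$. For $k\in S^\circ$, the vectors $b_k$ of the dual basis satisfy
\[\|a_k\|\,\|b_k\|\leq4\qquad\text{and}\qquad\beta^{-N}\leq\|b_k\|\leq2\beta^{-1}.\]
\end{lem}
\begin{proof}
Let $M_0$ be the submatrix of $L_0$ indexed by $S$. Then $2I-M_0/\beta$ is the adjacency matrix of the path on $S$, so $q_i(M_0)e_D=\beta^ie_{D+i}$ for $i<s-D$. The eigenvalues of $M_0$ lie in $[0,4\beta]$, at distance at least $\beta/N^2$ from the ends. As $M=M_0+O^*(\beta^{3/4})$, those of $M$ also lie in $[0,4\beta]$. On this interval the derivative of $\beta^{-i}q_i$ is $O^*(\beta^{-1})$, and hence
\[\beta^{-i}a_{D+i}=e_{D+i}+O^*(\beta^{-1/4}).\]
The same holds at the other end of the core. After this scaling, the $a_k$ are thus within $O^*(\beta^{-1/4})$ of the basis consisting of $\jj$ and the $e_k$ with $k\neq s$. The dual of that basis consists of $e_s$ and the vectors $e_k-e_s$. So the $a_k$ form a basis, and for $k\in\{D+i,\bar D-i\}$ we have $\|a_k\|\leq2\beta^i$ and $\|b_k\|\leq2\beta^{-i}$. Finally, $\|b_k\|\geq1/\|a_k\|$.
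\end{proof}

Thus $\Lambda$ is an integral lattice. Let $\Gamma$ be its dual lattice, the integer span of all the $b_k$, so that $\Lambda\subseteq\Gamma$. Let $\Gamma^\circ$ be the integer span of the $b_k$ with $k\in S^\circ$. It consists of the elements of $\Gamma$ that are orthogonal to $a_D=e_D$, $a_{\bar D}=e_{\bar D}$ and $a_s=\jj$.

\section{A tight frame in the dual lattice}\label{sec:frame}

We will split each set $V_k$ with $k\in S$ into $w:=2N^3$ cells. The cells are indexed by $\Omega:=S\times\{1,\dots,w\}$, and we say that $x=(k,i)$ has \textsl{level} $k$. Levels other than $D$ and $\bar D$ are called \textsl{inner}. The next lemma assigns a vector $\ell_x$ to each cell. A \textsl{relation} is a vector $\rho\in\R^\Omega$ with $\sum_x\rho_x\ell_x=0$.

\begin{lem}\label{lem:frame}
There are vectors $\ell_x\in\Gamma$, for $x\in\Omega$, with the following properties.
\begin{enumerate}[(a)]
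\item If $x$ has level $k\in\{D,\bar D\}$, then $\ell_x=e_k$. If $x$ has inner level $k$, then $\ell_x\in b_s+\Gamma^\circ$ and $\ell_x=e_k+O^*(\beta^{-1/3})$.
\item $\sum_x\ell_x\ell_x^T=wI$.
\item The vectors $\ell_x$ generate $\Gamma$, and the space of relations has a basis of integer vectors that are $O^*(\beta^{1/3})$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with vectors that fall slightly short of (b), and then make up the deficit exactly. Let $\gamma:=\beta^{-1/3}$ and $\eps:=N^3\gamma$, and define
\[\Phi_0:=\eps^2\sum_{k\in S^\circ}\frac{b_kb_k^T}{\|b_k\|^2},\qquad t_k:=(I-\Phi_0/w)^{1/2}e_k\quad(k\in S).\]
The matrix $\Phi_0$ annihilates $e_D$, $e_{\bar D}$ and $\jj$. So $t_D=e_D$, $t_{\bar D}=e_{\bar D}$ and $\sum_kt_k=\jj$. We also have $w\sum_kt_kt_k^T=wI-\Phi_0$ and $t_k=e_k+O^*(\gamma^2)$.

For inner $k$, the vector $t_k-b_s$ lies in the real span of $\Gamma^\circ$. By Lemma \ref{lem:dual}, some element of $b_s+\Gamma^\circ$ is within $O^*(\beta^{-1})$ of $t_k$, and we assign it to all cells of level $k$. We assign $e_D$ and $e_{\bar D}$ to the cells of the other two levels. Now $w\jj-\sum_x\ell_x$ lies in $\Gamma^\circ$ and is $O^*(\beta^{-1})$. Add it to the vector of one inner cell, so that $\sum_x\ell_x=w\jj$.

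The deficit $\Phi:=wI-\sum_x\ell_x\ell_x^T$ annihilates $e_D$, $e_{\bar D}$ and $\jj$. Therefore
\[\Phi=\sum_{k,l\in S^\circ}\Phi_{kl}\,b_kb_l^T,\qquad\text{where }\Phi_{kl}:=a_k^T\Phi a_l\in\Z.\]
Since $w$ is even, $\Phi_{kk}\equiv\sum_x\langle\ell_x,a_k\rangle=w\langle\jj,a_k\rangle\equiv0\pmod2$. Since $\Phi=\Phi_0+O^*(\beta^{-1})$, Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:deficit}
\big|\,\Phi_{kl}\|b_k\|\|b_l\|-\eps^2\delta_{kl}\,\big|\leq\gamma^2.
\end{equation}

For $y,z\in\Gamma^\circ$, the \textsl{move} $(y,z)$ takes three inner cells that carry the same vector $\ell$ and have not been used in an earlier move, and gives them the vectors $\ell+y$, $\ell+z$ and $\ell-y-z$. This subtracts
\[2yy^T+2zz^T+yz^T+zy^T\]
from $\Phi$. There are enough cells for $N^4/2$ moves. We make moves of three kinds.
\begin{enumerate}[(1)]
\item For each pair $k<l$ in $S^\circ$ and each power $2^i$ in the binary expansion of $|\Phi_{kl}|$, let $j\leq i$ be largest with $2^j\|b_k\|\leq\gamma$. Then $j\geq0$, and $2^{i-j}\|b_l\|\leq2\gamma$ by \eqref{eq:deficit} and Lemma \ref{lem:dual}. Make the move $(2^jb_k,\,\operatorname{sgn}(\Phi_{kl})2^{i-j}b_l)$. Together these moves clear the off-diagonal coefficients.
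\item For each $k\in S^\circ$ and each $i\geq0$ with $2^i\|b_k\|\leq\gamma$, make the move $(2^ib_k,0)$.
\item As $\|b_k\|\geq\beta^{-N}$, we have made $O(N^3\log\beta)$ moves so far, which is less than $N^4/10$ for large $D$. Each has lowered $\Phi_{kk}\|b_k\|^2$ by at most $8\gamma^2$. Since $\eps^2=N^6\gamma^2$, every $\Phi_{kk}$ is still a positive even integer. Write it as $2(n_1^2+\dots+n_4^2)$ by Lagrange's theorem, and make the four moves $(n_ib_k,0)$.
\end{enumerate}
Now $\Phi=0$, which is (b). No move has changed a vector by more than $\eps$, so (a) holds.

For each move of the second kind there is a difference $\tau_{k,i}$ of two standard basis vectors of $\R^\Omega$ with $\sum_x\tau_{k,i}(x)\ell_x=2^ib_k$. So the group generated by the $\ell_x$ contains $\Gamma^\circ$, and hence $b_s$. It also contains $e_D\in b_D+b_s+\Gamma^\circ$ and $e_{\bar D}\in b_{\bar D}+b_s+\Gamma^\circ$, so it is $\Gamma$.

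Fix an inner cell $x_0$. For any inner cell $x$, the vector $\ell_x-\ell_{x_0}$ lies in $\Gamma^\circ$ and has length at most $2$. Its coefficient on $b_k$ is thus at most $8/\|b_k\|$ in absolute value. Expand this coefficient in the powers of $2$ used in (2), with digits $0$ and $1$ on all but the largest. The last digit is $O(1/\gamma)$, and we obtain a relation
\[e_x-e_{x_0}-\sum_{k,i}n_{k,i}\tau_{k,i}\]
with integers $n_{k,i}=O(\beta^{1/3})$. We also have the relations $\tau_{k,i+1}-2\tau_{k,i}$, and the relations $e_x-e_{x'}$ where $x$ and $x'$ both have level $D$ or both have level $\bar D$. Modulo all of these, $\R^\Omega$ is spanned by the vectors $\tau_{k,0}$ and three standard basis vectors, that is, by $|S|$ vectors. The space of relations has codimension $|S|$, so the relations we have listed span it. This proves (c).
\end{proof}

\section{Regular graphs of polynomial order}

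Let $Y$ be the $\Omega\times S$ matrix with rows $\ell_x^T$, so that $Y^TY=wI$ and $Y\jj=\one$. It maps $\Lambda$ into $\Z^\Omega$, and we now extend the action of $\kappa I-M$ to a symmetric integer matrix. Realizing a self-adjoint operator on a lattice inside a symmetric integer matrix is an idea found in work of Bass, Estes and Guralnick \cite{BEG}. We need control of every entry in addition. Let $c:=\kappa/w$, which is an integer.

\begin{lem}\label{lem:R}
There is a symmetric integer matrix $R$, indexed by $\Omega$ and with even diagonal, such that $RY=Y(\kappa I-M)$ and $0<R_{x,x'}<c$ for all $x,x'\in\Omega$.
\end{lem}
\begin{proof}
Let $V$ be the matrix with columns $a_k$. By Lemma \ref{lem:invariant}, $V^TV$ is an integer matrix, and $(\kappa I-M)V=VH$ for an integer matrix $H$. The rows of $Z:=YV$ are the coordinates of the $\ell_x$ in the basis $(b_k)$. So $Z$ is an integer matrix, and by Lemma \ref{lem:frame}(c) there is an integer matrix $W$ with $WZ=I$. The matrix
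\[G:=Z^TZH=wV^T(\kappa I-M)V\]
is symmetric and has even entries. Therefore
\[R_0:=ZHW+(ZHW)^T-W^TGW\]
is a symmetric integer matrix with even diagonal. It satisfies $R_0Z=ZH$, that is, $R_0Y=Y(\kappa I-M)$.

The real symmetric matrix $R_1:=w^{-1}Y(\kappa I-M)Y^T$ satisfies the same equation, so $(R_1-R_0)Y=0$. Hence $R_1-R_0$ is a real linear combination of the matrices $\rho\rho'^T+\rho'\rho^T$, where $\rho$ and $\rho'$ run over the basis of relations in Lemma \ref{lem:frame}(c). Round the coefficients to nearest integers, and add the resulting combination to $R_0$. This gives a symmetric integer matrix $R$ with even diagonal, which satisfies the equation and is equal to $R_1+O^*(\beta^{2/3})$.

If $x$ and $x'$ have levels $k$ and $l$, then Lemma \ref{lem:frame}(a) and Theorem \ref{thm:L2} give
\[wR_{x,x'}=(\kappa I-L_0)_{k,l}+\beta^{3/4}T_{k,l}+O^*(\beta^{2/3}).\]
If $|k-l|=1$, the first term is $\beta$. Otherwise it is zero and $T_{k,l}\geq N^{-2}$. In both cases $0<wR_{x,x'}<2\beta=wc$.
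\end{proof}

We now have everything needed to assemble the graph.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ with the following property. For every $d\geq2$, there is a connected regular graph on at most $d^{c_0}$ vertices that has perfect state transfer at time $\pi/2$ between two vertices at distance $d$, for both the Laplacian and the adjacency walk.
\end{thm}
\begin{proof}
Take the thick path of Section \ref{sec:thick}, and delete all edges with both ends in $V_D\cup\dots\cup V_{\bar D}$. Split each of these sets $V_k$ into $w$ cells of size $c$, indexed by the elements of $\Omega$ of level $k$. Join distinct cells $x$ and $x'$ by an $R_{x,x'}$-regular bipartite graph, and place an $R_{x,x}$-regular circulant graph on the cell $x$. This is possible by Lemma \ref{lem:R}. Call the resulting graph $X$. Every vertex in a cell has a neighbour in $V_D$, so $X$ is connected and the distance from $u$ to $v$ is $2D+1$.

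Define a linear map $\iota$ from $\R^{N+2}$ to the functions on $V(X)$ as follows. The function $\iota y$ takes the value $y_0$ at $u$ and $y_{N+1}$ at $v$. It takes the value $y_k/\sqrt\kappa$ on each $V_k$ with $k\notin S$, and the value $\langle\ell_x,y|_S\rangle/\sqrt\kappa$ on the cell $x$. Let $k\in\{D,\bar D\}$. By Lemma \ref{lem:frame}(a), $\iota y$ is equal to $y_k/\sqrt\kappa$ on $V_k$, and $\iota e_k$ vanishes outside $V_k$.

We claim that the adjacency matrix $A$ of $X$ satisfies
\[A\iota=\iota(\kappa I-L_2).\]
On the vectors $e_k$ with $k\notin S$ this follows from Theorem \ref{thm:L2}(b), because the edges concerned are those of the thick path. On $\R^S$ it follows from Lemma \ref{lem:R} and \eqref{eq:block}.

Since $\iota\omega=\one$ and $L_2\omega=0$, we get $A\one=\kappa\one$. So $X$ is $\kappa$-regular, and its Laplacian satisfies $L\iota=\iota L_2$. We have $\iota e_0=e_u$ and $\iota e_{N+1}=e_v$. By \eqref{eq:mod4}, Theorem \ref{thm:L2}(a) and Lemma \ref{lem:lift}, there is Laplacian perfect state transfer between $u$ and $v$ at time $\pi/2$. As $X$ is regular, the same holds for the adjacency walk. Finally $N<9D^2$, so $X$ has at most $2(9D^2)^{3C}+2$ vertices.

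This covers all large odd $d$. The graph $K_2$ has perfect state transfer at time $\pi/2$, and the transition matrix of a Cartesian product is the Kronecker product of those of its factors. So the regular graph $X\mathbin{\square}K_2$ covers $d=2D+2$. For the finitely many remaining values of $d$, take the $d$-cube and enlarge $c_0$.
\end{proof}

\begin{note*}
Because they are regular, the same graphs have perfect state transfer with respect to the signless Laplacian, and with respect to the normalized Laplacian after a rescaling of time.
\end{note*}

\section{Further work}

We end with some problems that our methods leave open.

What is the least order of a regular graph with perfect state transfer at distance $d$? By Theorems \ref{thm:lower} and \ref{thm:main}, it lies between $d^{3-o(1)}$ and $d^{c_0}$. The constant $c_0$ can be computed from the proof, but it is large, and we have made no attempt to optimize it. Is the true order $d^{3+o(1)}$?

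Can the logarithms be removed from the bounds on $n$ and $m$ in Theorem \ref{thm:lower}? The $d$-cube shows that they cannot be removed from the bound on the valency.

Our construction controls only $N+2$ eigenvalues of the graph, and it gives no symmetry. Are there examples of polynomial order in which all eigenvalues are integers? What happens for vertex-transitive graphs, or for the normal Cayley graphs of \cite{AG}?

\end{document}
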